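\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\imax}{\underline{m}}

\title[Stability of Analytic Germs by Substitution]{Ultradifferentiable Stability of Analytic Germs: a Proof by Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Thilliez says that a real-analytic germ $f$, whose critical points need not be isolated, absorbs suitable flat Denjoy-Carleman perturbations $u$: one has $f+u=f\circ\Phi$, and the class of the diffeomorphism $\Phi$ is dictated by a \L ojasiewicz-type inequality. We give a short proof of this theorem in its full generality. The diffeomorphism has the form $\Phi(x)=\Psi(x,v(x)/g(x)^2)$, where $\Psi$ and $g$ are analytic and $v$ is the list of flat coefficients of $u$. Its regularity comes from one application of Cauchy's inequalities. No theorem on Denjoy-Carleman classes is used.
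\end{abstract}

\maketitle

\section*{Introduction}

A smooth function germ $f$ at the origin of $\mathbb{R}^n$ is called infinitely determined when adding a flat germ to it has the same effect as a smooth change of coordinates. Real-analytic germs with an isolated real critical point have this property; see part II of \cite{Wall}. Versions for non-isolated critical points are found in \cite{Grandjean, Sun-Wilson, Thilliez3}.

If the perturbation is ultradifferentiable, one may ask how regular the change of coordinates can be. Thilliez studied this question in \cite{Thilliez1} for isolated critical points and in \cite{Thilliez} for non-isolated ones. In the latter paper, $f$ and its first derivatives lie in an ideal $\langle\psi\rangle$ of analytic germs. The perturbations are the finite sums
\begin{equation*}
u=w_1v_1+\cdots+w_mv_m,
\end{equation*}
where the $w_i$ are analytic and lie in $\langle\psi\rangle$ together with their first derivatives, while the $v_i$ are flat on a closed set $Y$ and belong to the Denjoy-Carleman class of a sequence $M$. Suppose that a certain Fitting ideal contains a germ $g$ whose complex zeros stay at distance at least $\theta(\dist(x,Y))$ from each real point $x$. Theorem 2 of \cite{Thilliez} then gives $f+u=f\circ\Phi$, with $\Phi$ in the class of a sequence $M^{(\theta)}$. For instance, $M_j=j!^\alpha$ and $\theta(t)=t^\kappa$ lead to $M^{(\theta)}_j=j!^{\kappa\alpha}$. The precise statement is theorem \ref{main} below.

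The proof in \cite{Thilliez}, which already simplifies that of \cite{Thilliez1}, is the only one we know. It starts with a division theorem for flat germs. A second division lemma and Nakayama's lemma then produce ultradifferentiable vector fields along the path $f+tu$, locally in $t$. These are integrated, and the local flows are inverted and composed. The last stage relies on three theorems about Denjoy-Carleman classes, concerning differential equations, inverse maps and composition \cite{Dynkin}.

Our aim is to give a simpler proof, by \emph{treating the flat coefficients as constants}. The finite-dimensional analytic family $f+\sum s_ig^2w_i$ turns out to be trivial: there is an analytic map $\Psi$ with
\begin{equation*}
f(\Psi(x,s))=f(x)+\sum_{i=1}^m s_i\,g(x)^2w_i(x).
\end{equation*}
This is an identity in $(x,s)$, so we are free to let $s$ depend on $x$. Hence
\begin{equation}\label{formula}
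\Phi(x)=\Psi\big(x,v(x)/g(x)^2\big),\qquad v=(v_1,\ldots,v_m),
\end{equation}
solves $f\circ\Phi=f+u$. To bound a derivative of order $l$ of $\Phi$ at a point $x$, we replace $v$ by its Taylor polynomial of degree $l$ at $x$. This does not change the derivative, and it makes \eqref{formula} holomorphic, so that Cauchy's inequalities apply.

This estimate takes the place of the division theorem, and nothing else in the proof involves ultradifferentiable regularity. The second division lemma, Nakayama's lemma, the patching of flows and the three theorems just mentioned are not needed. Apart from calculus and Cramer's rule, we use Cauchy's inequalities, the Weierstrass preparation theorem, and the analytic dependence of solutions of analytic differential equations on their data.

Several ingredients are borrowed. The algebraic inclusion \eqref{cramer} and the two preliminary bounds in the proof of lemma \ref{subst} are standard, and are used in the same way in \cite{Thilliez} (see also \cite{Thilliez2}); we prove them again. Lemma \ref{triv} is an instance of Mather's homotopy method \cite{Mather} in the analytic category, and the use of primitive ideals in determinacy goes back to Pellikaan \cite{Pellikaan}. Solving an equation with free parameters and then substituting functions for them is the device behind Tougeron's implicit function theorem \cite[chapter III]{Tougeron}; related arguments for flat $C^\infty$ errors appear in \cite[theorem 5.3]{BK} and \cite{BBK}. Tougeron's theorem does not suffice here, since it requires $u$ to lie in the square of the Jacobian ideal. This fails for $f=x_1^3$, $\psi=x_1^2$ and $u=x_1^3v$ in $\mathbb{R}^2$, with $v$ flat at $0$ and positive elsewhere. What we add is the reduction of the theorem to formula \eqref{formula}, and the direct estimate of that formula.

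\section{Preliminaries and a Substitution Result}

\subsection{Notation}
We follow the notation of \cite{Thilliez}. Germs are taken at the origin. The ring of real-analytic germs on $\mathbb{R}^n$ is $\mathcal{O}_n$, and $\langle\psi\rangle$ is the ideal of $\mathcal{O}_n$ generated by the components of an analytic map $\psi$. The \emph{primitive ideal} of an ideal $\mathcal{I}$ of $\mathcal{O}_n$ is
\begin{equation*}
\textstyle\int\mathcal{I}=\{w\in\mathcal{I} : \partial w/\partial x_j\in\mathcal{I}\text{ for }j=1,\ldots,n\}.
\end{equation*}
An analytic germ $\gamma$ is identified with its holomorphic extension, whose zero set in $\mathbb{C}^n$ is written $Z_\gamma$. Multi-indices $J,K,L$ have lengths $j,k,l$. The letter $Y$ stands for a germ of closed subset of $\mathbb{R}^n$ containing $0$. The letter $C$ denotes positive constants that may change from line to line, but depend neither on the point considered nor on any order of differentiation.

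\subsection{Sequences and admissible functions}
A sequence $M=(M_j)_{j\geq0}$ is \emph{tame} if it is increasing and logarithmically convex, with $M_0=1$, and if for some $A>0$
\begin{equation}\label{modg}
M_{j+k}\leq A^{j+k}M_jM_k\quad\text{for all }j,k.
\end{equation}
Its associated function is $h_M(t)=\inf_{j\geq0}t^jM_j$. This function increases with $t$ and equals $1$ for $t\geq1$. Moreover $M_j=\sup_{t>0}t^{-j}h_M(t)$, the supremum being attained at $t=M_j/M_{j+1}$ by logarithmic convexity.

A continuous increasing function $\theta$ on an interval $[0,\varepsilon[$, vanishing exactly at $0$, is \emph{admissible} if $\theta(t)/t$ increases and $\theta(t)/t^\kappa$ decreases for some $\kappa\geq1$. The symbol $M^{(\theta)}$ denotes a tame sequence $N$ such that, for some $c,c'>0$ and all small $t>0$,
\begin{equation}\label{defN}
h_M(ct)\leq h_N(\theta(t))\leq h_M(c't).
\end{equation}
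Such a sequence exists by \cite{Thilliez0}. This fact serves only to state the theorem: our proof works for any tame $N$ satisfying the first inequality in \eqref{defN}.

Since $\theta(\lambda t)\leq\lambda^\kappa\theta(t)$ for $\lambda\geq1$, that inequality gives, for each $\lambda\geq1$,
\begin{equation}\label{scale}
h_M(c\lambda t)\leq h_N(\lambda^\kappa\theta(t))\quad\text{for small }t.
\end{equation}
Since $\theta(t)=O(t)$, it also gives $h_M(t)\leq h_N(Ct)$ on some interval $]0,t_0]$, hence for all $t>0$ once $C\geq1/t_0$. Multiplying by $t^{-j}$ and taking suprema, we get
\begin{equation}\label{MN}
M_j\leq C^jN_j\quad\text{for all }j.
\end{equation}

\subsection{Ultradifferentiable germs}
For a tame sequence $M$, the class $\mathcal{C}_{n,M}$ consists of the smooth germs $v$ for which there is a constant $C$ with $\vert D^Jv\vert\leq C^{j+1}j!M_j$ for all $J$, on a neighborhood of $0$ independent of $J$. Those whose derivatives of all orders $j\geq0$ vanish on $Y$ form the set $\imax^\infty_{Y,M}$. We write $\mathcal{R}_M$ for the set of germs of $C^\infty$-diffeomorphisms of $(\mathbb{R}^n,0)$ with components in $\mathcal{C}_{n,M}$. In \cite{Thilliez}, $M$ is also assumed non-quasianalytic, so that nonzero flat germs exist. This assumption plays no part below.

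\subsection{Substitution of flat quotients in an analytic germ}
The next lemma contains all the estimates that we need.

\begin{lem}\label{subst}
Let $M$ be tame, let $\theta$ be admissible, and put $N=M^{(\theta)}$. Let $\gamma\in\mathcal{O}_n$ satisfy $\dist(x,Z_\gamma)\geq\theta(\dist(x,Y))$ for real $x$ near $0$. Let $v=(v_1,\ldots,v_m)$ have components in $\imax^\infty_{Y,M}$, and let $G\in\mathcal{O}_{n+m}$ satisfy $G(x,0)=0$. Then the germ defined by
\begin{equation*}
E(x)=G\big(x,v(x)/\gamma(x)\big)\ \text{ for }x\notin Y,\qquad E(x)=0\ \text{ for }x\in Y
\end{equation*}
belongs to $\imax^\infty_{Y,N}$.
\end{lem}

\begin{proof}
We may assume $\gamma\neq0$, for otherwise $Y$ is a neighborhood of $0$. Let $U$ be a small open ball centered at $0$. For $x\in U\setminus Y$, put $d=\dist(x,Y)$ and $r=\theta(d)$, so that $0<r\leq Cd\leq C\vert x\vert$.

We first bound $v$ from above. Taylor's formula of order $q$ for $D^Kv$, at a point of $Y$ nearest to $x$, together with \eqref{modg} and $(k+q)!\leq2^{k+q}k!q!$, gives
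\begin{equation*}
\vert D^Kv(x)\vert\leq\frac{(nd)^q}{q!}\,C^{k+q+1}(k+q)!M_{k+q}\leq C_0^{k+1}k!M_k\,(C_0d)^qM_q.
\end{equation*}
Taking the infimum over $q$ and using \eqref{scale} and \eqref{MN}, we obtain
\begin{equation}\label{upper}
\vert D^Kv(x)\vert\leq C_1^{k+1}k!N_k\,h_N(C_1r).
\end{equation}

Next we bound $\gamma$ from below. By the Weierstrass preparation theorem, in suitable orthonormal coordinates, $\gamma(z)$ is a unit times a product $\prod_{i=1}^\nu(z_n-\zeta_i)$, with $\nu\geq0$, where the points $(z_1,\ldots,z_{n-1},\zeta_i)$ lie in $Z_\gamma$. Each factor has modulus at least $\dist(z,Z_\gamma)$. As $\dist(x,Z_\gamma)\geq r$, it follows that
\begin{equation}\label{lower}
\vert\gamma(z)\vert\geq r^\nu/C\quad\text{for }z\in\mathbb{C}^n,\ \vert z-x\vert\leq r/2.
\end{equation}

Now fix a multi-index $L$. Let $P$ be the Taylor polynomial of $v$ of degree $l$ at $x$, and let $\Delta\subset\mathbb{C}^n$ be the closed polydisc with center $x$ and radius
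\begin{equation*}
\rho=\frac1{2n}\min\Big(r,\ \frac1{C_1N_l^{1/l}}\Big),
\end{equation*}
where $N_l^{1/l}$ means $1$ if $l=0$. Logarithmic convexity gives $N_k\leq(N_l^{1/l})^k$ for $k\leq l$. By \eqref{upper}, we therefore have on $\Delta$
\begin{equation*}
\vert P\vert\leq C_1h_N(C_1r)\sum_{k=0}^l(nC_1\rho)^kN_k\leq2C_1h_N(C_1r).
\end{equation*}
We bound $h_N(C_1r)$ by $(C_1r)^{q+\nu+2}N_{q+\nu+2}$, and use \eqref{lower} and property \eqref{modg} for $N$. This yields
\begin{equation}\label{quot}
\vert P/\gamma\vert\leq C_2^{q+1}N_q\,r^{q+2}\quad\text{on }\Delta,\text{ for every integer }q\geq0,
\end{equation}
with $C_2$ independent of $x$, $L$ and $q$.

On a fixed complex neighborhood of $0$, the function $G$ is holomorphic and satisfies $\vert G(z,s)\vert\leq C\vert s\vert$. By \eqref{quot} with $q=0$, we can shrink $U$, independently of $L$, so that this neighborhood contains $(z,P(z)/\gamma(z))$ for all $z\in\Delta$. In particular, $E$ is defined and smooth on $U\setminus Y$. By the chain rule, $E$ has the same derivatives at $x$, up to order $l$, as the holomorphic function $G(z,P(z)/\gamma(z))$. Cauchy's inequalities on $\Delta$ thus give
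\begin{equation*}
\vert D^LE(x)\vert\leq C\,l!\,\rho^{-l}\,C_2^{q+1}N_q\,r^{q+2}.
\end{equation*}
If $\rho=r/(2n)$, choose $q=l$. Otherwise $\rho^{-l}=(2nC_1)^lN_l$, and we choose $q=0$. In both cases, since $r\leq Cd$,
\begin{equation}\label{final}
\vert D^LE(x)\vert\leq C^{l+1}l!N_l\dist(x,Y)^2\quad\text{for }x\in U\setminus Y.
\end{equation}
Because of the last factor, each $D^LE$, extended by $0$ on $Y$, is differentiable with zero differential at every point of $Y\cap U$. By induction on $l$, the function $E$ is smooth on $U$ and flat on $Y$, and \eqref{final} shows that it belongs to $\mathcal{C}_{n,N}$.
\end{proof}

\section{The Determinacy Theorem}

\subsection{The Fitting ideal}\label{fitting}
Let $\psi:(\mathbb{R}^n,0)\rightarrow(\mathbb{R}^p,0)$ be real-analytic and let $f\in\int\langle\psi\rangle$. Let $\mathcal{M}$ be the module of all $\xi\in\mathcal{O}_n^p$ such that $\sum\xi_i\psi_i\in\langle\nabla f\rangle$. The ideal $\mathcal{K}_f$ of \cite{Thilliez} is the zeroth Fitting ideal of $\mathcal{O}_n^p/\mathcal{M}$. In other words, it is generated by the determinants of the $p\times p$ matrices $Q$ with columns in $\mathcal{M}$. For such a matrix, the row $\psi Q$ has its entries in $\langle\nabla f\rangle$, and by Cramer's rule so does $(\det Q)\psi$. Hence
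\begin{equation}\label{cramer}
g\langle\psi\rangle\subset\langle\nabla f\rangle\quad\text{for every }g\in\mathcal{K}_f.
\end{equation}
Since $\nabla(g^2w)=g\,(g\nabla w+2w\nabla g)$, we deduce
\begin{equation}\label{square}
\textstyle g^2w\in\int\langle\nabla f\rangle\quad\text{for every }g\in\mathcal{K}_f\text{ and }w\in\int\langle\psi\rangle.
\end{equation}

\subsection{A trivial analytic family}

\begin{lem}\label{triv}
Let $f\in\mathcal{O}_n$ and $W_1,\ldots,W_m\in\int\langle\nabla f\rangle$. There is a real-analytic germ $\Psi:(\mathbb{R}^n\times\mathbb{R}^m,0)\rightarrow(\mathbb{R}^n,0)$ such that
\begin{equation*}
\Psi(x,0)=x\quad\text{and}\quad f(\Psi(x,s))=f(x)+\sum_{i=1}^ms_iW_i(x).
\end{equation*}
\end{lem}

\begin{proof}
Put $W(x,s)=\sum s_iW_i(x)$. By assumption, $W=a\cdot\nabla f$ and $\nabla_xW=B\nabla f$, where the vector $a(x,s)$ and the matrix $B(x,s)$ are analytic, and linear in $s$. Consider the problem
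\begin{equation}\label{ode}
y'(t)=\big(I+(1-t)B(y,s)^{\mathsf T}\big)^{-1}a(y,s),\qquad y(0)=x.
\end{equation}
The right-hand side is analytic in $(t,y,s)$ near $[0,1]\times\{0\}\times\{0\}$, and it vanishes for $s=0$. So the solution exists on $[0,1]$ for small $(x,s)$, and $\Psi(x,s)=y(1)$ is analytic, with $\Psi(x,0)=x$. Along the solution,
\begin{equation*}
\frac{d}{dt}\Big(f(y)+(1-t)W(y,s)\Big)=\big((I+(1-t)B)\nabla f\big)\cdot y'-W=\nabla f\cdot a-W=0.
\end{equation*}
Comparing the values at $t=0$ and $t=1$ finishes the proof.
\end{proof}

\subsection{The main result}
We keep $\psi$, $f$ and $\mathcal{K}_f$ as in subsection \ref{fitting}.

\begin{thm}[Thilliez {\cite[theorem 2]{Thilliez}}]\label{main}
Let $Y$ be a germ of closed subset of $\mathbb{R}^n$ at $0$, let $\theta$ be admissible and let $M$ be tame. Suppose that some $g\in\mathcal{K}_f$ satisfies
\begin{equation*}
\dist(x,Z_g)\geq\theta\big(\dist(x,Y)\big)\quad\text{for all real }x\text{ near }0.
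\end{equation*}
Then
\begin{equation*}
\textstyle f+\big(\int\langle\psi\rangle\big)\,\imax^\infty_{Y,M}\subset f\circ\mathcal{R}_{M^{(\theta)}}.
\end{equation*}
\end{thm}

\begin{proof}
Let $u=\sum_{i=1}^mw_iv_i$ with $w_i\in\int\langle\psi\rangle$ and $v_i\in\imax^\infty_{Y,M}$. By \eqref{square}, lemma \ref{triv} applies to $W_i=g^2w_i$ and provides a map $\Psi$. Put
\begin{equation*}
\Phi(x)=\Psi\big(x,v(x)/g(x)^2\big)\ \text{ for }x\notin Y,\qquad\Phi(x)=x\ \text{ for }x\in Y.
\end{equation*}
Apply lemma \ref{subst}, with $\gamma=g^2$, to each component $G$ of $\Psi(x,s)-x$. It shows that the components of $\Phi(x)-x$ belong to $\imax^\infty_{Y,M^{(\theta)}}$. In particular $\Phi(0)=0$ and $D\Phi(0)=I$, so $\Phi\in\mathcal{R}_{M^{(\theta)}}$. Outside $Y$,
\begin{equation*}
f\circ\Phi=f+\sum_{i=1}^m\frac{v_i}{g^2}\,g^2w_i=f+u.
\end{equation*}
On $Y$, both $f\circ\Phi$ and $f+u$ are equal to $f$.
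\end{proof}

\begin{rem}
The only algebraic property of $g$ that we used is \eqref{cramer}. Also, if the $w_i$ are chosen once and for all as generators of $\int\langle\psi\rangle$, then the same analytic map $\Psi$ serves for all $u$, $M$, $Y$ and $\theta$ allowed by the given $g$. The value $\Phi(x)$ depends only on $x$ and on the vector $v(x)$.
\end{rem}

\begin{rem}
The perturbations in theorem \ref{main} form the product of $\int\langle\psi\rangle$ with $\imax^\infty_{Y,M}$, as in the statement and the examples of \cite{Thilliez}. The argument given there also covers any $u$ that lies, with its first derivatives, in $\langle\psi\rangle\imax^\infty_{Y,M}$. This variant follows quickly from what precedes. Lemma \ref{subst}, with $G(x,s)=s$ and $\gamma=g$, and \eqref{cramer} give $u=a\cdot\nabla f$ and $\nabla u=B\nabla f$, where $a$ and $B$ have entries in $\imax^\infty_{Y,M^{(\theta)}}$ and so vanish at $0$. Form \eqref{ode} with these $a$ and $B$, without parameter. By the computation in lemma \ref{triv}, its time-one map $\Phi$ satisfies $f\circ\Phi=f+u$. For this variant only, one has to quote, as \cite{Thilliez} does, that the class of a tame sequence is a local ring and that vector fields of this class have flows of the same class \cite{Dynkin}.
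\end{rem}

\subsection{An example}
For the germ $f(x)=(x_1^2+x_2^4)^2$ studied in \cite{Thilliez1, Thilliez}, the method gives a closed formula. By weighted homogeneity, the map $\Psi(x,s)=\big((1+s)^{1/4}x_1,(1+s)^{1/8}x_2\big)$ satisfies $f\circ\Psi=f+sf$. For $u\in\imax^\infty_{Y,M}$, we thus have $f+u=f\circ\Phi$ with
\begin{equation*}
\Phi(x)=\Big(\big(1+u(x)/f(x)\big)^{1/4}x_1,\ \big(1+u(x)/f(x)\big)^{1/8}x_2\Big).
\end{equation*}
The set $Z_f$ consists of the curves $z_1=\pm iz_2^2$, so $\dist(x,Z_f)$ is comparable to $\vert x_1\vert+x_2^2$ for real $x$. Lemma \ref{subst} therefore applies to $\gamma=f$, with $\theta(t)=ct^2$ if $Y=\{0\}$, and with $\theta(t)=ct$ if $Y$ is the $x_2$-axis, for some $c>0$. When $M_j=j!^\alpha$, the class of $\Phi$ is given by $j!^{2\alpha}$ in the first case and by $j!^\alpha$ in the second. These are the exponents obtained in \cite{Thilliez1, Thilliez}.

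\end{document}
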